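\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\GW}{\mathbf{G_W}}
\newcommand{\XW}{\mathbf{X_W}}
\newcommand{\ph}{\varphi}
\newcommand{\BB}{\operatorname{Bar}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
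\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\rk}{rk}

\title{A hypersurface ring and the local homology of Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Paolini and Salvetti that expresses the local homology of braid groups through higher independence complexes of paths. Both sides of their formula are Tor modules, and the isomorphism comes from setting each of the two variables of the ring $\Lambda[x,y]/(x^d-\ph y)$ equal to zero. The same ring gives the local homology in the cases $B_n$ and $\tilde C_n$. None of these proofs uses discrete Morse theory. We also give a direct proof that precise matchings force square-free torsion.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let an Artin group act on $R=\Q[q^{\pm1}]$, with every standard generator multiplying by $-q$. The resulting homology was determined for braid groups in \cite{Fre88,Mar96,DPS01}, and for the other groups of finite type in \cite{DPSS99}. Its torsion splits into primary components, indexed by the cyclotomic polynomials $\ph_d$ with $d\ge2$.

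Paolini and Salvetti \cite{PS18} studied these components with the weighted discrete Morse theory of \cite{SV13}. They obtained the following description for the braid group $\Br_{n+1}$ \cite[Theorem 3.4]{PS18}, and our first aim is to give a simpler proof of it. Here $\Ind_r(A_n)$ is the complex of subsets of $\{1,\dots,n\}$ that do not contain $r+1$ consecutive integers.

\begin{customthm}{\ref{thm:main}}
For all $n\ge1$, $d\ge2$ and $m$, there is an isomorphism of $R$-modules
\[ H_m(\Br_{n+1};R)_{\ph_d}\cong \tilde H_{m-d+1}\bigl(\Ind_{d-2}(A_{n-d});R/(\ph_d)\bigr). \]
\end{customthm}

The original proof passes to a complex of torsion modules, applies a Morse theorem for such complexes, builds an acyclic matching and examines its alternating paths. One can also compute the two sides separately and compare the answers. Our proof needs no matching and computes neither side.

The idea is as follows. Let $\Lambda$ be the localization of $R$ at $\ph=\ph_d$. The braid groups are governed by the bar complex of the algebra of $q$-divided powers, and over $\Lambda$ this algebra has just two generators and one relation:
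\[ \Gamma=\Lambda[x,y]/(x^d-\ph y),\qquad \deg x=1,\quad \deg y=d. \]
Setting $x=0$ leaves the relation $\ph y=0$, which accounts for the coefficients $R/(\ph)$ and for the shift from $n$ to $n-d$. Setting $y=0$ leaves the relation $x^d=0$, whose bar complex is the cochain complex of the independence complex.

We then treat the other two theorems announced in the introduction of \cite{PS18}. One of them \cite[Theorem 5.2]{PS18} concerns the Salvetti complex $\XW$ of an arbitrary Coxeter system of finite rank. We obtain it by applying ordinary algebraic Morse theory over $\Lambda$.

\begin{customthm}{\ref{thm:precise}}
If a $\ph$-precise matching exists, then $H_m(\XW;R)_\ph$ is a direct sum of copies of $R/(\ph)$, for every $m$.
\end{customthm}

The last one is the computation in type $\tilde C_n$. In \cite{PS18} it requires matchings for the types $A_n$, $B_n$ and $\tilde C_n$, each built on the previous one, followed by seven families of incidence numbers and a rank computation. We deduce it from two short exact sequences of $\Gamma$-modules, which settle type $B_n$ at the same time.

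\begin{customthm}{\ref{thm:C}}
Let $\GW$ have type $\tilde C_n$. If $d$ is odd, then $H_*(\GW;R)_{\ph_d}=0$. If $d$ is even and $k=\lfloor 2n/d\rfloor$, then
\[ H_m(\GW;R)_{\ph_d}\cong\bigl(R/(\ph_d)\bigr)^{\oplus(m+k-n+1)}\qquad\text{for } n-k\le m\le n-1, \]
and this module is zero for all other $m$.
\end{customthm}

The closest precedent for our method is the work of Markaryan \cite{Mar96}, extended by Callegaro \cite{Cal06}. The description of braid homology by $q$-divided powers is Markaryan's. These authors decompose $\Gamma/\ph\Gamma$ as a tensor product, compute its cohomology, and recover the answer over $\Lambda$ from a Bockstein homomorphism. What we add is the use of the presentation of $\Gamma$ before reduction modulo $\ph$, together with the exact sequences \eqref{eq:key} and \eqref{eq:two}. Related bar complexes appear in \cite{ETW17} for quantum shuffle algebras, in \cite{Hoa22} for type $B_n$ over a field, and in \cite{Wei26}, which treats trivial integer coefficients for several families including $\tilde C_n$. For the combinatorics of bar complexes of monomial algebras, see \cite{IV20}. The argument of Section \ref{sec:BC} is modeled on Tate's resolutions \cite{Tat57}, although it does not depend on them.

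Section \ref{sec:prelim} fixes notation and introduces $\Gamma$. Theorem \ref{thm:main} is proved in Section \ref{sec:braid}. Sections \ref{sec:precise} and \ref{sec:BC} contain the other two theorems, and are independent of each other. No result of \cite{PS18} or \cite{SV13} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

Throughout, we fix $d\ge2$ and write $\ph=\ph_d$. The localization $\Lambda=R_{(\ph)}$ is a discrete valuation ring with residue field $\K=R/(\ph)$.

\subsection{The Salvetti complex}

Let $(\W,S)$ be a Coxeter system with $S$ finite and totally ordered, and let $\GW$ be its Artin group. Let $K$ be the set of subsets $\sigma\subseteq S$ that generate a finite subgroup, and denote by $\W_\sigma(q)$ the Poincar\'e polynomial of that subgroup. For $s\notin\tau$, put
\[ [\tau\cup s:\tau]=(-1)^{\#\{u\in\tau\,\mid\, u<s\}}. \]
As in \cite{PS18}, our starting point is the following result \cite{Sal94,DS96}. The homology $H_*(\XW;R)$ of the Salvetti complex is that of the free $R$-complex $C_*$ with a generator $e_\sigma$ of degree $|\sigma|$ for each $\sigma\in K$, and with
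\[ \partial e_\sigma=\sum_{\tau\subset\sigma,\ |\tau|=|\sigma|-1}[\sigma:\tau]\,\frac{\W_\sigma(q)}{\W_\tau(q)}\,e_\tau. \]
In finite type \cite{Del72} and in type $\tilde C_n$ \cite{Oko79}, the space $\XW$ is a $K(\GW,1)$, so this homology is $H_*(\GW;R)$.

The $\ph$-primary component of $H_m(C_*)$ is the torsion submodule of $H_m(C_*\otimes_R\Lambda)$. Let $D^*=\Hom_R(C_*,\Lambda)$, with dual basis $e_\sigma^*$. The universal coefficient theorem gives
\begin{equation}\label{eq:uct}
H_m(\XW;R)_\ph\cong\tors H^{m+1}(D^*).
\end{equation}

\subsection{Bar complexes}

For a graded module $X$, we write $X_N$ for the part of degree $N$, and $X(-a)$ for the shift with $X(-a)_N=X_{N-a}$. Let $A=\Lambda\oplus A_+$ be a commutative graded $\Lambda$-algebra, with $A_+$ in positive degrees. We regard $\Lambda$ and $\K$ as $A$-modules killed by $A_+$.

Let $X$ and $Y$ be graded $A$-modules, and suppose that $A_+$ and $Y$ are free over $\Lambda$. Then $\Tor^A_*(X,Y)$ is the homology of the bar complex \cite[Chapter X]{Mac63}
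\[ \BB_j(X,A,Y)=X\otimes_\Lambda A_+^{\otimes j}\otimes_\Lambda Y, \]
whose differential, for $j\ge1$, is
\[ b(u_0|\cdots|u_{j+1})=\sum_{i=0}^j(-1)^i\,u_0|\cdots|u_iu_{i+1}|\cdots|u_{j+1}. \]
We also need a standard change of rings, valid for arbitrary graded modules $X$ and $Y$ \cite[\S18, Lemma 2]{Mat86}.

\begin{lemma}\label{lem:change}
If a homogeneous element $f\in A$ acts injectively on $A$ and on $X$, and $fY=0$, then $\Tor^A_*(X,Y)\cong\Tor^{A/fA}_*(X/fX,Y)$.
\end{lemma}

\begin{proof}
Let $F$ be a free resolution of $X$. The hypotheses give $\Tor^A_j(X,A/fA)=0$ for $j>0$, so $F/fF$ is a free resolution of $X/fX$ over $A/fA$. Moreover $F\otimes_AY=(F/fF)\otimes_{A/fA}Y$.
\end{proof}

\subsection{Divided powers}

For $e\ge1$, let $\Gamma_e\subset\Q(q)[x]$ be the graded $\Lambda$-module with basis $x^a/\ph^{\lfloor a/e\rfloor}$, $a\ge0$, where $\deg x=1$.

\begin{lemma}\label{lem:presentation}
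The assignment $y\mapsto x^e/\ph$ identifies $\Lambda[x,y]/(x^e-\ph y)$ with $\Gamma_e$. In particular, $\Gamma_e$ is a subring of $\Q(q)[x]$.
\end{lemma}

\begin{proof}
The relation is monic in $x$, so the quotient has $\Lambda$-basis $x^ry^i$ with $0\le r<e$ and $i\ge0$. These elements map to the given basis of $\Gamma_e$.
\end{proof}

Put $[a]=(q^a-1)/(q-1)$ and $[a]!=[1][2]\cdots[a]$. The polynomial $\ph$ divides $[a]$ once if $d\mid a$, and does not divide it otherwise. Hence $[a]!$ is a unit of $\Lambda$ times $\ph^{\lfloor a/d\rfloor}$, and we may set
\begin{equation}\label{eq:Gamma}
\Gamma:=\bigoplus_{a\ge0}\Lambda\,\frac{x^a}{[a]!}=\Gamma_d=\Lambda[x,y]/(x^d-\ph y).
\end{equation}

\section{Braid groups and independence complexes}\label{sec:braid}

We include the empty set in $\Ind_r(A_n)$. To cover small values of $n$, we agree that $\Ind_r(A_0)=\Ind_r(A_{-1})=\{\varnothing\}$, whose reduced homology is one-dimensional and lies in degree $-1$. For $n<-1$, the reduced homology and cohomology of $\Ind_r(A_n)$ are zero by convention.

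\begin{theorem}\label{thm:main}
For all $n\ge1$ and all $m$, there is an isomorphism of $R$-modules
\[ H_m(\Br_{n+1};R)_{\ph}\cong \tilde H_{m-d+1}\bigl(\Ind_{d-2}(A_{n-d});\K\bigr). \]
\end{theorem}

We first write both sides as Tor modules. This is only a relabeling of bases, and part (i) is Markaryan's observation \cite{Mar96}. Let $T=\Lambda[x]/(x^d)$.

\begin{lemma}\label{lem:dictionary}
For every $j$, the following hold.
\begin{enumerate}[(i)]
\item In type $A_{N-1}$, with $N\ge2$, we have $\Tor^\Gamma_j(\Lambda,\Lambda)_N\cong H^{N-j}(D^*)$.
\item For every integer $N$, we have $\Tor^T_j(\K,\Lambda)_N\cong\tilde H^{N-j-1}(\Ind_{d-2}(A_{N-1});\K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $N\le0$, part (ii) holds by our conventions, so let $N\ge1$. Given $\sigma\subseteq\{1,\dots,N-1\}$, list the elements of $\{0,\dots,N\}\setminus\sigma$ as $0=s_0<\dots<s_j=N$. Thus $j=N-|\sigma|$. Put $a_i=s_i-s_{i-1}$, so that $\sigma$ consists of runs of lengths $a_1-1,\dots,a_j-1$, some possibly empty. The tensors
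\[ \mu_\sigma=(-1)^{\sum_{s\in\sigma}s}\;1|x^{a_1}|\cdots|x^{a_j}|1 \]
form a basis of $\BB_*(\Lambda,\Lambda[x],\Lambda)_N$. For $0<i<j$, adding $s_i$ to $\sigma$ replaces $a_i,a_{i+1}$ by their sum, and $[\sigma\cup s_i:\sigma]=(-1)^{s_i-i}$. The two outer terms of $b$ vanish. Therefore
\begin{equation}\label{eq:b}
b(\mu_\sigma)=\sum_{s\notin\sigma}[\sigma\cup s:\sigma]\,\mu_{\sigma\cup s},
\end{equation}
where $s$ ranges over the vertices $1,\dots,N-1$.

(i) We have $\W_\sigma(q)=[a_1]!\cdots[a_j]!$. By \eqref{eq:Gamma}, the tensors $\mu_\sigma/\W_\sigma(q)$ form a basis of $\BB_*(\Lambda,\Gamma,\Lambda)_N$. By \eqref{eq:b}, the map $e_\sigma^*\mapsto\mu_\sigma/\W_\sigma(q)$ takes the differential of $D^*$ to $b$.

(ii) In $\BB_*(\K,T,\Lambda)_N$, the tensor $\mu_\sigma$ is nonzero exactly when all $a_i<d$, that is, when $\sigma\in\Ind_{d-2}(A_{N-1})$. These tensors form a $\K$-basis, and \eqref{eq:b} is the simplicial coboundary. The simplex $\sigma$ has dimension $N-j-1$.
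\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N=n+1\ge2$ and $j=n-m$. By \eqref{eq:Gamma} we have $\Gamma/x\Gamma=\Lambda[y]/(\ph y)$, whose part of positive degree is $y\,\K[y]$. So there are exact sequences of graded $\Gamma$-modules
\begin{equation}\label{eq:key}
0\to\Gamma_+\to\Gamma\to\Lambda\to0,\qquad
0\to\Gamma(-1)\xrightarrow{\,x\,}\Gamma_+\to\K[y](-d)\to0,
\end{equation}
where $\K[y]=\Gamma/(x,\ph)$. The free modules $\Gamma$ and $\Gamma(-1)$ are generated in degrees $0$ and $1$, so they contribute nothing to $\Tor^\Gamma_*(-,\Lambda)_N$. This gives the first two isomorphisms in
\begin{equation}\label{eq:chain}
\begin{aligned}
\Tor^\Gamma_j(\Lambda,\Lambda)_N&\cong\Tor^\Gamma_{j-1}(\Gamma_+,\Lambda)_N\\
&\cong\Tor^\Gamma_{j-1}(\K[y],\Lambda)_{N-d}\\
&\cong\Tor^T_{j-1}(\K,\Lambda)_{N-d}.
\end{aligned}
\end{equation}
The third is Lemma \ref{lem:change} with $f=y$, since $\Gamma/y\Gamma=T$. By Lemma \ref{lem:dictionary}, the two ends of \eqref{eq:chain} read
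\[ H^{m+1}(D^*)\cong\tilde H^{m-d+1}\bigl(\Ind_{d-2}(A_{n-d});\K\bigr). \]
In particular $H^{m+1}(D^*)$ is a torsion module, so by \eqref{eq:uct} it is isomorphic to $H_m(\Br_{n+1};R)_\ph$. Over the field $\K$, the homology and cohomology of a finite complex are isomorphic in each degree.
\end{proof}

The classical explicit answer follows at once.

\begin{corollary}[\cite{Fre88,Mar96,DPS01}]
For $n\ge1$, the module $H_m(\Br_{n+1};R)_\ph$ is $\K$ if $n\in\{kd-1,kd\}$ and $m=k(d-2)$ for some $k\ge1$. It is zero otherwise.
\end{corollary}

\begin{proof}
Resolve $\Lambda$ over $T$ by multiplying alternately by $x$ and $x^{d-1}$. Both maps vanish after tensoring with $\K$. Hence $\Tor^T_{2i}(\K,\Lambda)=\K(-id)$ and $\Tor^T_{2i+1}(\K,\Lambda)=\K(-id-1)$ for $i\ge0$. Substitute this in \eqref{eq:chain} and put $k=i+1$.
\end{proof}

\section{Precise matchings}\label{sec:precise}

In this section $(\W,S)$ is arbitrary. Let $v(\sigma)$ be the exponent of $\ph$ in $\W_\sigma(q)$. Given a matching $\M$ on the Hasse diagram of $K$, direct the matched edges upward and the other edges downward. The matching is \emph{acyclic} if there is no directed cycle, and the unmatched simplices are called \emph{critical}.

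We use the main theorem of algebraic Morse theory \cite{Sko06,JW09} in the following form. Consider a free complex over a commutative ring, with basis indexed by $K$, whose boundary coefficients $c(\sigma,\tau)$ are supported on the edges of the Hasse diagram. Suppose that $\M$ is acyclic and that $c$ is invertible on the matched edges. Then the complex is homotopy equivalent to a free complex with basis the critical simplices. In that complex, the boundary coefficient from $\sigma$ to $\tau$, where $|\tau|=|\sigma|-1$, is a sum over the directed paths from $\sigma$ to $\tau$. Each path contributes a product, with a factor $c$ for every downward edge and a factor $-c^{-1}$ for every upward edge.

For $c(\sigma,\tau)=[\sigma:\tau]$, this sum is an integer $[\sigma:\tau]^\M$. Let $\delta_m$ be the matrix of these integers for $|\sigma|=m$.

\begin{definition}[\cite{PS18}]
An acyclic matching $\M$ is \emph{$\ph$-precise} if matched simplices have the same value of $v$, and $v(\sigma)=v(\tau)+1$ whenever $[\sigma:\tau]^\M\ne0$.
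\end{definition}

\begin{theorem}\label{thm:precise}
If $\M$ is a $\ph$-precise matching, then $H_m(\XW;R)_\ph\cong\K^{\oplus\rk\delta_{m+1}}$ for every $m$. In particular, no summand $R/(\ph^k)$ with $k\ge2$ occurs.
\end{theorem}

\begin{proof}
Multiply each $e_\sigma$ by the unit $\ph^{v(\sigma)}/\W_\sigma(q)$ of $\Lambda$. In this basis, the boundary coefficients of $C_*\otimes_R\Lambda$ are
\[ c(\sigma,\tau)=[\sigma:\tau]\,\ph^{v(\sigma)-v(\tau)}. \]
They equal $\pm1$ on matched edges, so the Morse theorem applies. Along a directed path from $\sigma$ to $\tau$, the powers of $\ph$ telescope to $\ph^{v(\sigma)-v(\tau)}$. Since $\M$ is precise, the boundary matrices of the Morse complex are therefore $\ph\,\delta_m$.

The torsion of $H_m$ is the torsion of the cokernel of $\ph\,\delta_{m+1}$, because the quotient of the $m$-chains by the $m$-cycles is free. Row and column operations over $\Q$ make $\delta_{m+1}$ diagonal with entries $0$ and $1$, and the result follows.
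\end{proof}

\section{Artin groups of type $B_n$ and $\tilde C_n$}\label{sec:BC}

Let $n\ge2$. The Coxeter graph $\tilde C_n$ is the path on $0,\dots,n$ whose first and last edges are labeled $4$, and in this case $K$ consists of the proper subsets of $S$. We obtain $B_n$ by deleting the vertex $n$.

The Poincar\'e polynomial of $B_a$ is $[2a]!!=[2][4]\cdots[2a]$. Put $e=d$ if $d$ is odd, and $e=d/2$ if $d$ is even. Since $d\mid 2i$ if and only if $e\mid i$, we have
\[ M:=\bigoplus_{a\ge0}\Lambda\,\frac{x^a}{[2a]!!}=\Gamma_e. \]
This ring contains $\Gamma$. We treat the two types together, setting
\[ Y=M\ \text{ in type }\tilde C_n,\qquad Y=M/M_+=\Lambda\ \text{ in type }B_n. \]
In both cases $Y$ is an $M$-module that is free over $\Lambda$.

\begin{lemma}\label{lem:dictionary2}
For every $j$, we have $\Tor^\Gamma_j(M,Y)_n\cong H^{n-j}(D^*)$.
\end{lemma}

\begin{proof}
In type $\tilde C_n$, list the vertices outside $\sigma\in K$ as $s_0<\dots<s_j$, so that $j=n-|\sigma|\ge0$. Put $a_0=s_0$, $a_i=s_i-s_{i-1}$ for $1\le i\le j$, and $a_{j+1}=n-s_j$. Then
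\[ \W_\sigma(q)=[2a_0]!!\;[a_1]!\cdots[a_j]!\;[2a_{j+1}]!!. \]
With $\mu_\sigma=(-1)^{\sum_{s\in\sigma}s}\,x^{a_0}|\cdots|x^{a_{j+1}}$, the tensors $\mu_\sigma/\W_\sigma(q)$ thus form a basis of $\BB_*(M,\Gamma,M)_n$.

Suppose that $j\ge1$ and $0\le i\le j$. Adding $s_i$ to $\sigma$ replaces $a_i,a_{i+1}$ by their sum, with incidence number $(-1)^{s_i-i}$. So \eqref{eq:b} holds, with $s$ ranging over $0,\dots,n$. For $j=0$, both $b$ and the differential of $D^*$ vanish. Hence $e_\sigma^*\mapsto\mu_\sigma/\W_\sigma(q)$ is an isomorphism of complexes.

Passing to $B_n$ means discarding the simplices that contain $n$. These are the ones with $a_{j+1}>0$, so the effect is to replace the last factor $M$ by $\Lambda$.
\end{proof}

\subsection{Computation of Tor}

Write $\bar Y=Y/\ph Y$, and let $t$ be a variable of degree $e$.

\begin{proposition}\label{prop:tor}
If $d=2e$, then for every $j\ge0$ there is an isomorphism of graded $\Lambda$-modules
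\[ \tors\Tor^\Gamma_j(M,Y)\cong\bar Y[t]\bigl(-(j+1)e\bigr). \]
\end{proposition}

\begin{proof}
\textbf{Step 1: two exact sequences.}
In $\Lambda[x,y,t]$, put $f=x^e-\ph t$ and $g=y-x^et$. Then
\[ x^d-\ph y=x^ef-\ph g. \]
Taking $x,t,g$ as polynomial generators, we obtain
\[ P:=\Gamma[t]/(f)=\Lambda[x,t,g]/(f,\ph g)\cong M[g]/(\ph g). \]
The last isomorphism comes from Lemma \ref{lem:presentation}, and sends $t$ to $z:=x^e/\ph\in M$. Thus $P/gP\cong M$, compatibly with the inclusion $\Gamma\subset M$, and $gP\cong(P/\ph P)(-d)$. Moreover $P/\ph P=E[t]$, where $E=\Gamma/(\ph,x^e)$. Since $\Gamma[t]$ is a domain, we get exact sequences of graded $\Gamma$-modules
\begin{equation}\label{eq:two}
0\to\Gamma[t](-e)\xrightarrow{\,f\,}\Gamma[t]\to P\to0,\qquad
0\to E[t](-d)\xrightarrow{\,g\,}P\to M\to0.
\end{equation}

\textbf{Step 2: tensoring with $Y$.}
In $M$ we have $x^e=\ph z$ and $y=\ph z^2$. So on $Y[t]=\Gamma[t]\otimes_\Gamma Y$, the element $f$ acts as $\ph(z-t)$ and $g$ acts as $\ph z(z-t)$. The former map is injective, because $Y$ is free over $\Lambda$ and $t-z$ is monic in $t$. The first sequence in \eqref{eq:two} is a free resolution of $P$, and it gives $\Tor^\Gamma_j(P,Y)=0$ for $j>0$ and
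\[ P\otimes_\Gamma Y=Y[t]\big/\ph(z-t)Y[t]. \]
This module is killed by $g$. The second sequence therefore yields
\[ \Tor^\Gamma_0(M,Y)\cong P\otimes_\Gamma Y,\qquad
\Tor^\Gamma_j(M,Y)\cong\Tor^\Gamma_{j-1}(E,Y)[t](-d)\quad(j\ge1). \]
Since $Y[t]=Y\oplus(z-t)Y[t]$, we have $P\otimes_\Gamma Y\cong Y\oplus\bar Y[t](-e)$. This settles $j=0$.

\textbf{Step 3: reduction modulo $\ph$.}
The element $\ph$ kills $E$ and acts injectively on $\Gamma$ and $Y$. By Lemma \ref{lem:change},
\[ \Tor^\Gamma_i(E,Y)\cong\Tor^{\bar\Gamma}_i(E,\bar Y),\qquad\text{where }\bar\Gamma=\Gamma/\ph\Gamma=\K[x,y]/(x^{2e}). \]
The module $E=\bar\Gamma/(x^e)$ has the free resolution
\[ \cdots\xrightarrow{\,x^e\,}\bar\Gamma(-2e)\xrightarrow{\,x^e\,}\bar\Gamma(-e)\xrightarrow{\,x^e\,}\bar\Gamma, \]
and $x^e=\ph z$ kills $\bar Y$. Hence $\Tor^\Gamma_i(E,Y)\cong\bar Y(-ie)$ for all $i\ge0$. Taking $i=j-1$ in Step 2 settles $j\ge1$.
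\end{proof}

\subsection{Homology}

We can now read off both results.

\begin{theorem}[Case $B_n$ \cite{DPSS99}]\label{thm:B}
Let $\GW$ have type $B_n$. Then $H_m(\GW;R)_\ph\cong\K$ if $d$ is even, $k=2n/d$ is an integer and $n-k\le m\le n-1$. Otherwise this module is zero.
\end{theorem}

\begin{theorem}[Case $\tilde C_n$ \cite{PS18}]\label{thm:C}
Let $\GW$ have type $\tilde C_n$, and put $k=\lfloor 2n/d\rfloor$. Then $H_m(\GW;R)_\ph\cong\K^{\oplus(m+k-n+1)}$ if $d$ is even and $n-k\le m\le n-1$. Otherwise this module is zero.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{thm:B} and \ref{thm:C}]
By \eqref{eq:uct} and Lemma \ref{lem:dictionary2},
\[ H_m(\GW;R)_\ph\cong\tors\Tor^\Gamma_{n-m-1}(M,Y)_n. \]
This vanishes for $m\ge n$. It also vanishes for $d$ odd, since then $M=\Gamma$ and $\Tor^\Gamma_*(M,Y)=Y$ is torsion-free.

Let $d=2e$ and $m\le n-1$. By Proposition \ref{prop:tor}, the module is the part of $\bar Y[t]$ of degree $n-(n-m)e$. In type $B_n$ we have $\bar Y=\K$, so its dimension is the number of integers $i\ge0$ with $(i+n-m)e=n$. In type $\tilde C_n$, the module $\bar Y$ is one-dimensional in every nonnegative degree. The dimension is then the number of integers $i\ge0$ with $(i+n-m)e\le n$, which is $\max(0,\,m+k-n+1)$.
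\end{proof}

\begin{example}
In type $\tilde C_2$, the $1$-cycles of $C_*$ have basis $u=e_1-e_0$ and $w=e_2-e_0$. The boundaries are spanned by $[4]u$, $[4](w-u)$ and $[2]w$. Hence $H_1\cong R/(\ph_2\ph_4)\oplus R/(\ph_2)$, as Theorem \ref{thm:C} predicts.
\end{example}

\section*{Concluding remarks}

We have not reproved the computation in type $\tilde A_n$, which \cite{PS18} recovers from earlier work. Nor have we constructed precise matchings, since Sections \ref{sec:braid} and \ref{sec:BC} do not need them. They exist in all finite and affine types by \cite{PS18,Pao19}. It is natural to ask whether the forked graphs $D_n$, $\tilde B_n$ and $\tilde D_n$ can also be handled by suitable complexes of $\Gamma$-modules.

\end{document}
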